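# The price of an unknown error law in regression with filtered data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating $m$ in $Y=m(X)+\varepsilon$ when the error law is unknown, may have infinite Fisher information, and is seen only through truncation and censoring. Let $a\in(0,2]$ be the regularity index of the error hazard, with $a=2$ the regular case. Let $q=d/\beta$ for $\beta$-smooth functions of $d$ variables, and $q=0$ for linear regression. An oracle who knows the error law attains $n^{-1/(a+q)}$. Without that knowledge the exact rate is $n^{-1/\kappa}$, where
$$\kappa=a+q+(1-q)_+\min\{1/2,\,(2-a)/3\},$$
with an exact logarithmic correction at $a=1/2$. So the oracle rate is attainable for every $a$ if and only if $\beta\le d$. The same threshold holds for increasing hazards. The lower bounds come from a Hellinger inequality that reduces the unknown-law problem to a known-law problem for the posterior predictive density.

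## 1. Introduction

Linton, Mammen, Nielsen and Van Keilegom [13] study a lifetime that equals a regression function times an independent error, observed under repeated left truncation and right censoring. On the logarithmic scale the model is $Y=m(X)+\varepsilon$. Their central question goes back to Stein [16]: can $m$ be estimated as well as by an oracle who knows the law of $\varepsilon$?

The best previous results are as follows.

- **Regular errors.** With finite Fisher information the answer is yes for symmetric location and for regression slopes (Stone [17], Bickel [2]). The rate $n^{-1/2}$ survives censoring (Tsiatis [18]). For nonparametric $m$ and smooth error laws the answer is yes for complete data (Linton and Xiao [14]). It is also yes for filtered data, given a pilot estimator [13].
- **Known irregular errors.** If a shift by $h$ has squared Hellinger size $|h|^a$, a location parameter can be estimated at rate $n^{-1/a}$ (Le Cam [12], Ibragimov and Has'minskii [8]).
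- **Unknown irregular errors of special shape.** Fast rates are attainable when the singularity is an endpoint of the support (Hall and Van Keilegom [7], Jirak, Meister and Reiß [9], Kao, Xu and Zhang [10]). Oracle rates are attainable up to logarithms for mixtures of symmetric log-concave laws, in location (Compton and Valiant [4]) and in linear regression (Compton and Schramm [3]). Wang and Gao [19] obtain the oracle location rate without logarithms for symmetric unimodal laws with monotone hazard.
- **Beyond these shapes.** Gupta, Lee and Price [6] give upper bounds through a smoothed Fisher information. Compton and Valiant [4] show that a polynomial loss is unavoidable for symmetric unimodal location, using densities that change with $n$.

To my knowledge, the optimal rate was not known in any regime where adaptation to an irregular error law fails, even for complete data. Nor was it known when adaptation fails in nonparametric regression. We answer both questions for bounded hazards of any regularity index, under general filtering and without a pilot estimator.

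## 2. Model and results

Write $\Delta_hF=F(\cdot+h)-F$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$.

We observe $n$ independent copies of $(X,Z,N)$, with $X\in\mathcal X=[-1,1]^d$. The process $Z(t)$ indicates that the individual is under observation at $t$ and that $Y\ge t$. The random measure $N$ is a unit mass at $Y$ if the event is observed, and zero otherwise.

If $\varepsilon$ has hazard $\lambda$, predictable filtering gives $N$ the intensity $Z(t)\lambda(t-m(X))$; see [1, 13]. We use only the consequence
$$\mathbb E[N(dt)\mid X=x]=\varphi_x(t)\,\lambda(t-m(x))\,dt,\qquad \varphi_x(t)=\mathbb E[Z(t)\mid X=x].\tag{1}$$
We also allow $Z$ and the mass of the single atom of $N$ to lie in $[0,1]$, so that the data can be tapered.

A constant can be moved between $m$ and $\varepsilon$, so we normalize $m(0)=0$. Then $e^{m(x)}$ is the acceleration factor relative to $x=0$. The function $m$ ranges over one of two classes:

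- the unit ball of the Hölder space $C^\beta(\mathcal X)$, $\beta>0$, with $q=d/\beta$;
- the linear functions $\theta^\top x$, $\|\theta\|_1\le1$, with $q=0$.

In both cases $|m|\le 1$. For $0<a\le2$, let $\mathcal P_a$ consist of the models satisfying the following conditions.

**(A1)** $X$ has a density $f_X\in[1/K,K]$, and each $\varphi_x$ is $K$-Lipschitz in $t$.

**(A2)** $0\le\lambda\le K$, and $\|\Delta_h\lambda\|^2\le K|h|^a$ for $|h|\le1$.

**(A3)** For each $x$ there is an interval $J_x\subset[-K,K]$ such that
$$\int_{J_x}(\Delta_h\lambda)^2\ge |h|^a/K\quad(|h|\le3),\qquad \varphi_y(u+m(y))\ge1/K\quad(u\in J_x,\ |y-x|_\infty\le1/K).$$

The two-sided bound on $\Delta_h\lambda$ is the hazard form of the Ibragimov–Has'minskii regularity condition. Smooth hazards have $a=2$, jumps give $a=1$, and a cusp $|u|^\gamma$ with $0<\gamma<1/2$ gives $a=1+2\gamma$.

Neither the design density nor the filter needs to be continuous in $x$. The windows $J_x$ are unknown, may be short, and need not have a common point. In particular, no conditional mean or quantile needs to be identified.

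Define
$$R_n(\mathcal P)=\inf_{\hat m}\sup_{\mathcal P}\mathbb E\int_{\mathcal X}|\hat m-m|.$$
Let $R_n^{\rm or}(\mathcal P)$ be the same quantity when $\hat m$ may depend on $\lambda$. Constants may depend on $(a,\beta,d,K)$, and $n$ is large. The lower bounds assume $K\ge K_0(a,d)$.

**Theorem 1.** Let $0<a\le2$ and $\kappa=a+q+(1-q)_+\min\{1/2,(2-a)/3\}$.

(a) $R_n^{\rm or}(\mathcal P_a)\asymp n^{-1/(a+q)}$.

(b) $R_n(\mathcal P_a)\asymp n^{-1/\kappa}$, except that $R_n(\mathcal P_a)\asymp(n\sqrt{\log n})^{-1/\kappa}$ when $a=1/2$ and $q<1$.

(c) For each $a_0>0$, one estimator attains the rate in (b) for all $a\in[a_0,2]$.

(d) For every sequence of estimators there is a single hazard, independent of $n$, for which the maximal risk over $m$ is at least a constant times the rate in (b) for infinitely many $n$.

Let $\mathcal P_a^{\rm BV}\subset\mathcal P_a$ be the subclass in which $\lambda$ has total variation at most $K$.

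**Theorem 2.** Let $1\le a<2$ and $\kappa^*=a+q+(a-1-q)_+\frac{2-a}{1+a}$. Then $R_n^{\rm or}(\mathcal P_a^{\rm BV})\asymp n^{-1/(a+q)}$ and
$$n^{-1/\kappa^*}\lesssim R_n(\mathcal P_a^{\rm BV})\lesssim n^{-1/\kappa^*}\sqrt{\log n}.$$
The logarithm can be dropped if $q>a-1$. The lower bounds hold even for increasing hazards.

All upper bounds hold for $\sup_x\mathbb E|\hat m(x)-m(x)|$. All lower bounds hold with uniform design and no filtering.

Thus **the oracle rate is attainable on $\mathcal P_a$ exactly when $a=2$ or $\beta\le d$.** For linear regression it is unattainable for every $a<2$. For increasing hazards it fails whenever $1+q<a<2$, and such an $a$ exists exactly when $q<1$.

Here are some of the rates.

| Model | $a=2$ | $a=1$, unknown law | $a=1$, oracle |
|---|---|---|---|
| linear | $n^{-1/2}$ | $n^{-3/4}$ | $n^{-1}$ |
| $d=1,\ \beta=2$, as in [13] | $n^{-2/5}$ | $n^{-3/5}$ | $n^{-2/3}$ |
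| $d=2,\ \beta=2$ | $n^{-1/3}$ | $n^{-1/2}$ | $n^{-1/2}$ |

For a hazard of bounded variation with an observed jump, Theorem 2 recovers the last column, up to $\sqrt{\log n}$ in the linear case.

### The rate equation

Put $r_n=n^{-1/(1+a)}$ and $r_n^*=(\log n/n)^{1/(2a-1)}$. The role of Fisher information at precision $r$ is played by
$$I_n(r)=\begin{cases}r^{a-2},&r\ge r_n,\\ r_n^{a-2}+n\int_r^{r_n}s^{2a-2}\,ds,&r<r_n,\end{cases}\qquad I_n^*(r)=\max(r,r_n^*)^{a-2}.$$
We write $I=I_n$ for $\mathcal P_a$ and $I=I_n^*$ for $\mathcal P_a^{\rm BV}$. Define $\delta_n$ by
$$n\,\delta_n^{2+q}\,I(\delta_n)=1.\tag{2}$$

The hazard can be resolved down to scale $r_n$, while the oracle uses scale $n^{-1/(a+q)}$. This explains the threshold $q=1$. The integral in $I_n$ is the information in features too fine to be estimated individually, and it dominates when $a\le1/2$. A similar weighting appears in Gaussian time-delay estimation [11].

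Let $\alpha=\min(a,1)$. For $r<r_n$ we have $-rI_n'(r)=nr^{2a-1}\le I_n(r)$. It follows that, for both choices of $I$,
$$I\text{ is nonincreasing},\qquad r^{2-\alpha}I(r)\text{ is nondecreasing},\qquad I(1)=1.\tag{3}$$
Hence $n^{-1/\alpha}\le\delta_n\le n^{-1/(2+q)}$.

For $I=I_n$ and $q\ge1$, (2) gives $\delta_n=n^{-1/(a+q)}$. If $q<1$ then $\delta_n<r_n$. For $r<r_n$, the order of $I_n(r)$ is
$$n^{(2-a)/(1+a)}\ \ (a>\tfrac12),\qquad n\{1+\log(r_n/r)\}\ \ (a=\tfrac12),\qquad nr^{2a-1}\ \ (a<\tfrac12).$$
Substituting in (2) shows that $\delta_n$ has the order stated in Theorem 1(b).

For $I=I_n^*$, (2) gives $\delta_n=n^{-1/(a+q)}$ if $q>a-1$. Otherwise $\delta_n^{2+q}=(r_n^*)^{2-a}/n$, so $\delta_n\lesssim n^{-1/\kappa^*}\sqrt{\log n}$.

## 3. Lower bounds

In this section there is no filtering, and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

### 3.1 A predictive Hellinger inequality

Draw a density $f$ from an arbitrary prior. Given $f$, let the $\varepsilon_i$ be i.i.d. with density $f$. The i.i.d. covariates $X_i$ are independent of all of these. Let $\bar P_m$ be the marginal law of $(X_i,m(X_i)+\varepsilon_i)_{i\le n}$, and let
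$$\hat f=\mathbb E[f\mid\varepsilon_1,\dots,\varepsilon_{n-1}]$$
be the posterior predictive density.

**Theorem 3.** If $v(X)$ is symmetrically distributed, then
$$H^2(\bar P_m,\bar P_{m+v})\le n\,\mathbb E\,H^2\big(\hat f,\hat f(\cdot-v(X_n))\big).$$

*Proof.* Subtracting $m(X_i)$ from each response reduces to $m=0$. Let $p$ be the marginal density of $(\varepsilon_1,\dots,\varepsilon_n)$. By Plancherel's theorem there is a probability measure $\Lambda$ on $\mathbb R^n$ with
$$\int\sqrt{p(y)p(y-z)}\,dy=\int e^{i\omega\cdot z}\,\Lambda(d\omega).$$
The characteristic function $\chi$ of $v(X)$ is real. For $s,t\in[-1,1]$ we have $1-st\le(1-s)+(1-t)$. Therefore
$$H^2(\bar P_0,\bar P_v)=2\int\Big(1-\prod_i\chi(\omega_i)\Big)d\Lambda\le\sum_i2\int(1-\chi(\omega_i))\,d\Lambda .$$
The $i$th summand is the expected squared Hellinger distance between $p$ and its translate by $v(X_i)$ in coordinate $i$ alone. By exchangeability we may take $i=n$. Since $p$ is the density of the first $n-1$ coordinates times $\hat f(y_n)$, the result follows. ∎

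**Lemma 4.** Let $X$ be uniform. There are $c_*,c>0$ with the following property. Suppose that $\delta=\delta(n)\to0$ and
$$n\delta^q\sup_{|h|\le\delta}\mathbb EH^2(\hat f,\hat f(\cdot-h))\le c_*.$$
Then every estimator has risk at least $c\delta$ for some $m$ and some realization of $f$. If the prior does not depend on $n$, one realization works for infinitely many $n$.

*Proof.* We use Assouad's method. In the Hölder case, take $B\asymp\delta^{-q}$ translates $v_l$ of a smooth odd bump of height $\delta$ and width $C\delta^{1/\beta}$, with disjoint supports avoiding $0$. In the linear case take $B=1$ and $v_1=\delta x_1$. For large $C$, all $m_\sigma=\sum\sigma_lv_l$ with $\sigma\in\{0,1\}^B$ are admissible.

By Theorem 3, neighbouring laws $\bar P_{m_\sigma}$ are within total variation $1/2$ when $c_*$ is small. Decode $\sigma_l$ from $\hat m$ by minimum $L^1$ distance on the support of $v_l$. The loss is then at least a constant times $\delta$ times the fraction of wrong bits.

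Let $\rho_n(f)\in[0,1]$ be the expectation of that fraction given $f$, for uniform $\sigma$. Then $\mathbb E\rho_n(f)\ge1/4$, which proves the first claim. The reverse Fatou lemma gives $\mathbb E\limsup_n\rho_n(f)\ge1/4$, which proves the second. ∎

Both priors below are generated by independent fair signs. Suppose that flipping a sign $\xi$ always changes $f$ by at most $t$ in $H^2$. Conditionally on the other signs, let $p_\pm$ be the two densities of the data $(\varepsilon_1,\dots,\varepsilon_{n-1})$. Then, under this conditioning,
$$\mathbb E\big(\mathbb E[\xi\mid\text{data, other signs}]\big)^2=\frac12\int\frac{(p_+-p_-)^2}{p_++p_-}\le\min\{1,H^2(p_+,p_-)\}\le\min(1,nt).\tag{4}$$

### 3.2 Lower bounds in Theorem 1

Let $f_0$ and $F_0$ be the logistic density and distribution function. The logistic hazard is $F_0$. For $a=2$, apply Lemma 4 to the point mass at $f_0$. Now let $a<2$.

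Take a compactly supported orthonormal $C^2$ wavelet basis. Keep the wavelets $\eta_{jk}$, $j\ge j_0$, that are supported in $[0,1]$. There are $\asymp2^j$ at level $j$, and each has integral zero. We use the standard inequalities [15]
$$\Big\|\Delta_h\sum c_{jk}\eta_{jk}\Big\|^2\le C\sum c_{jk}^2\min(1,4^jh^2),\qquad \sum_k\langle F,\eta_{jk}\rangle^2\le C\sup_{|h|\le2^{-j}}\|\Delta_hF\|^2.\tag{5}$$
The first follows from the wavelet description of the Sobolev space $H^1$. The second follows from zero means and bounded overlap of the supports.

Set
$$f=f_0+W,\qquad W=\epsilon\sum_{j,k}\xi_{jk}2^{-j(1+a)/2}\eta_{jk}.$$
The series converges uniformly. Fix $\epsilon$ so small that $|W|\le f_0/2$.

*Every realization lies in $\mathcal P_a$.* By (5), $\|\Delta_hW\|\le C|h|^{a/2}$. Also by (5), $\sup_{|h'|\le t}\|\Delta_{h'}W\|\ge ct^{a/2}$ for small $t$. Take $t=A|h|$ and write $h'$ as a multiple of $h$ plus a remainder of size at most $|h|$. This gives
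$$c(A|h|)^{a/2}\le A\|\Delta_hW\|+C|h|^{a/2}.$$
Fixing $A$ large shows that $\|\Delta_hW\|^2\asymp|h|^a$ for small $h$.

The survivor function $\bar F$ is Lipschitz, equals $1-F_0$ off $[0,1]$, and is bounded below on $J=[-1,5]$. Hence $\|\Delta_h\lambda-\Delta_hW/\bar F\|\le C|h|$ for $|h|\le1$. This gives (A2). Since $a<2$, it also gives (A3) for small $h$, with $J_x=J$. For the remaining $|h|\le3$, use $\Delta_h\lambda=\Delta_hF_0$ on $[4,5]$. The filter conditions hold because $\varphi_x(t)=\bar F(t-m(x))$.

*The predictive density.* We have $\hat f=f_0+\hat W$, where $\hat W$ is $W$ with each sign replaced by its posterior mean $\hat\xi_{jk}$. By (4) and Jensen's inequality,
$$\mathbb E\hat\xi_{jk}^2\le C\min(1,n2^{-j(1+a)}).$$
Since $\hat f\ge f_0/2$, we have $H^2(\hat f,\hat f(\cdot-h))\le C(h^2+\|\Delta_h\hat W\|^2)$. For $|h|\le\delta\le1$, (5) therefore gives
$$\mathbb EH^2(\hat f,\hat f(\cdot-h))\le C\delta^2+C\sum_j2^{-ja}\min(1,n2^{-j(1+a)})\min(1,4^j\delta^2)\le C\delta^2I_n(\delta).$$
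To check the last step when $\delta\ge r_n$, drop the middle factor. When $\delta<r_n$, the ranges $2^{-j}\ge r_n$, $\delta\le2^{-j}<r_n$ and $2^{-j}<\delta$ contribute constant multiples of at most
$$\delta^2r_n^{a-2},\qquad n\delta^2\sum_{\delta\le 2^{-j}<r_n}2^{-j(2a-1)},\qquad n\delta^{1+2a}.$$
Each is $O(\delta^2I_n(\delta))$.

By (2) and (3), Lemma 4 applies with $\delta$ a small multiple of $\delta_n$. This proves the lower bound in (b), and (d).

Each realization also satisfies $H^2(f,f(\cdot-h))\le C|h|^a$. Lemma 4 with a point-mass prior gives the lower bound in (a).

### 3.3 Lower bounds in Theorem 2

Put $b=a-1$. We build a random probability measure $\vartheta$ on $[0,1]$. At level $j$ it gives equal mass to $2^{\lfloor bj\rfloor}$ surviving dyadic intervals of length $2^{-j}$. If $\lfloor b(j+1)\rfloor>\lfloor bj\rfloor$, both halves of each surviving interval $U$ survive. Otherwise an independent sign $\xi_U$ selects one half. Define the increasing hazard
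$$\lambda(u)=F_0(u)+\vartheta((-\infty,u]).$$

For $0<h\le1$, the function $u\mapsto\vartheta((u,u+h])$ has integral $h$, is at most $Ch^b$, and is supported on a set of measure at most $Ch^{1-b}$. Its squared norm is therefore $\asymp h^a$. Using monotonicity for larger shifts, we see that every realization lies in $\mathcal P_a^{\rm BV}$, with $J_x=[-1,5]$.

The density $f=\lambda\bar F$ is bounded below on compact sets, and
$$df=\bar F\,d\vartheta+O(f)\,du.$$
So $H^2(f,f(\cdot-h))\le C|h|^a$, and Lemma 4 gives the oracle lower bound. This settles $q\ge a-1$. From now on let $b>0$.

Let $U$ be a level-$j$ interval with halves $U^\pm$. Since $\bar F$ is Lipschitz,
$$c_U:=\int_{U^+}\bar F\,d\vartheta-\int_{U^-}\bar F\,d\vartheta=\vartheta(U)\{\bar F(\inf U)\,\xi_U+O(2^{-j})\},$$
where the sign term is absent if both halves survive. Neither $\vartheta(U)$ nor $\bar F(\inf U)$ depends on $\xi_U$.

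Flipping $\xi_U$ changes $\lambda$ only on $U$, by at most $\vartheta(U)$. It changes $\log\bar F$ by at most $2^{-j}\vartheta(U)$. Hence it changes $f$ by at most $C2^{-j(1+2b)}$ in $H^2$. At level $j$ we have $\sum_U\vartheta(U)^2\le C2^{-jb}$, so (4) gives
$$\mathbb E\sum_j\sum_U2^j\big(\mathbb E[c_U\mid\text{data}]\big)^2\le C\sum_j2^{j(1-b)}\{\min(1,n2^{-j(1+2b)})+4^{-j}\}\le Cn^{(1-b)/(1+2b)}.$$

The terms on the left are the squared Haar coefficients of the measure $\mathbb E[\bar F\,d\vartheta\mid\text{data}]$. That measure therefore has a square-integrable density almost surely. Consequently $\hat f$ is absolutely continuous, and
$$\mathbb EH^2(\hat f,\hat f(\cdot-h))\le\frac{h^2}4\,\mathbb E\int\frac{(\hat f')^2}{\hat f}\le Ch^2n^{(2-a)/(2a-1)}.$$
Lemma 4 applies with $\delta^{2+q}=cn^{-(1+a)/(2a-1)}$. For $q<a-1$ this is $\delta\asymp n^{-1/\kappa^*}$. ∎

## 4. One scoring step

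The estimator repeatedly corrects a current guess. Each correction is a weighted Gehan statistic [5], with a weight learned from separate data, as in Bickel's sample splitting [2].

### 4.1 Preparation

Multiply $Z$ and $N$ by a Lipschitz taper that equals $1$ on $[-K-1,K+1]$ and vanishes off $[-K-2,K+2]$. Now (1) and (A3) involve $\lambda$ only on $[-K-3,K+3]$. We may therefore multiply $\lambda$ by a Lipschitz cutoff equal to $1$ there. After this, $\lambda$ has compact support and $\|\Delta_h\lambda\|\le C|h|^{a/2}$ for all $h$.

Fix a cube $D\subset\mathcal X$ of side $\rho\le1/K$, with uniform probability measure $\mu$. Constants written $C_\rho$ or $c_\rho$ may depend on $\rho$; the others do not. Put
$$m_D=m-\textstyle\int m\,d\mu,\qquad \lambda_0=\lambda(\cdot-\int m\,d\mu),\qquad J=J_{x_D}+\int m\,d\mu,$$
where $x_D$ is the centre of $D$.

Let $g$ be a fixed bounded guess for $m_D$, and put
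$$e=g-m_D,\qquad\bar e=\textstyle\int|e|\,d\mu,\qquad\mathcal E(x,x')=|e(x)|+|e(x')|+\bar e.$$
Pass to residual time:
$$\tilde Z(u)=\frac{1_D(X)}{|D|}Z(u+g(X)),\qquad\tilde N(U)=\frac{1_D(X)}{|D|}N(U+g(X)).$$
With $\phi_x(u)=f_X(x)\varphi_x(u+g(x))$, (1) gives, for bounded $A$,
$$\mathbb E[A(X)\tilde Z(u)]=\int A(x)\phi_x(u)\,\mu(dx),$$
$$\mathbb E[A(X)\tilde N(du)]=\int A(x)\phi_x(u)\lambda_0(u+e(x))\,\mu(dx)\,du.$$

Write $\bar\phi(u)$ and $\nu(u)\,du$ for these quantities when $A=1$. The functions $\phi_x$ and $\bar\phi$ are bounded and Lipschitz, and $\nu$ is bounded. Minkowski's and Jensen's inequalities give
$$\|\nu\|\le C,\qquad\|\Delta_h\nu\|\le C|h|^{a/2},\qquad\|\nu-\bar\phi\lambda_0\|\le C\bar e^{\,a/2}.\tag{6}$$
By (A1) and (A3),
$$\phi_x\ge K^{-2}-C|e(x)|\quad\text{and}\quad\bar\phi\ge K^{-2}-C\bar e\quad\text{on }J.\tag{7}$$

### 4.2 The mean of the statistic

Let $s\in(0,1]$ be a scale and $\Omega$ a Borel set. From a pair of independent observations, indexed 1 and 2, define a weight
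$$\psi_s(u)=\int_{\Omega\cap(u-s,u]}\{\tilde Z_2(t)\,\tilde N_1(s+dt)-\tilde Z_2(t+s)\,\tilde N_1(dt)\}.$$
Its mean is $\bar\psi_s(u)=\int_{u-s}^uz$, where $z=1_\Omega(\bar\phi\,\Delta_s\nu-\nu\,\Delta_s\bar\phi)$. By (6),
$$\|z\|\le Cs^{a/2},\qquad\|\bar\psi_s\|\le Cs^{1+a/2},\qquad\|z-1_\Omega\bar\phi\,\bar\phi(\cdot+s)\Delta_s\lambda_0\|\le C\bar e^{\,a/2}.\tag{8}$$

For a fixed weight $\psi$, the Gehan statistic of a pair is
$$T(A,\psi)=A(X_1)\int\psi(u)\{\tilde Z_2(u)\tilde N_1(du)-\tilde Z_1(u)\tilde N_2(du)\}.$$
Its mean is $\int\psi h_A$, where
$$h_A(u)=\iint A(x)\phi_x(u)\phi_{x'}(u)\{\lambda_0(u+e(x))-\lambda_0(u+e(x'))\}\,\mu(dx)\mu(dx').$$

Call $\Omega$ *good* if $\int_{\Omega\cap J}(\Delta_s\lambda_0)^2\ge s^a/(2K)$. By (A3), $\Omega=\mathbb R$ is good.

**Lemma 5.** There are constants $c_0,C_0>0$ and $c_1\in(0,1)$, and a symmetric kernel $k_s$ independent of $A$, such that $|k_s|\le C_0$ and
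$$\int\bar\psi_sh_A=s^a\iint A(x)k_s(x,x')\{e(x)-e(x')\}\,\mu(dx)\mu(dx').$$
If $\Omega$ is good, $s\le c_1$ and $\mathcal E(x,x')\le c_1s$, then $k_s(x,x')\ge c_0$.

*Proof.* Put $w=\phi_x\phi_{x'}$ and
$$\Phi(v)=\int\bar\psi_s\,w\,\lambda_0(\cdot+v)=\int z(t)\int_t^{t+s}w(u)\lambda_0(u+v)\,du\,dt.$$
Integrating by parts, first for smooth $\lambda_0$ and then by $L^2$ approximation, we get
$$\Phi'(v)=\int z(t)\Big\{w(t)\Delta_s\lambda_0(t+v)+\int_t^{t+s}w'(u)[\lambda_0(t+s+v)-\lambda_0(u+v)]\,du\Big\}dt.$$
The two terms in braces have $L^2$ norms $O(s^{a/2})$ and $O(s^{1+a/2})$. Thus $|\Phi'|\le Cs^a$. Let $k_s(x,x')$ be $s^{-a}$ times the average of $\Phi'$ between $e(x')$ and $e(x)$. This gives the identity, the symmetry and the upper bound.

We also have $\|\Delta_s\lambda_0(\cdot+v)-\Delta_s\lambda_0\|\le C|v|^{a/2}$. Together with (8), this gives
$$k_s(x,x')=s^{-a}\int_\Omega w\,\bar\phi\,\bar\phi(\cdot+s)(\Delta_s\lambda_0)^2+O\big(s+\{\mathcal E(x,x')/s\}^{a/2}\big).$$
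The integrand is nonnegative. By (7) and goodness, the first term is bounded below by a positive constant. Take $c_1$ small. ∎

### 4.3 The noise of the statistic

Partition $D$ into $B$ equal cubes $Q$. Let $\Pi$ be the $L^2(\mu)$ projection onto piecewise polynomials of degree at most $\lceil\beta\rceil$. In the linear case read $\beta=1$ from here on, while keeping $q=0$. For a random variable write $\|\xi\|_{(p)}=(\mathbb E|\xi|^p)^{1/p}$.

**Proposition 6.** After decreasing $c_1$ if necessary, the following holds for large $n$, uniformly in $g$. Let $0<r\le c_1$ and $2\le p\le n^{1/5}$. From at most $n/p$ observations one can compute a piecewise polynomial $\hat S=\Pi S+\zeta$, where
$$S(x)=\int k(x,x')\{e(x)-e(x')\}\,\mu(dx').$$
The kernel $k$ is symmetric, possibly random, and satisfies $|k|\le C_0$. Moreover:

(i) Outside an event of probability $n^{-p}$, we have $k(x,x')\ge c_0$ whenever $\mathcal E(x,x')\le c_1r$.

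(ii) For every $Q$,
$$\big\|\sup_Q|\zeta|\big\|_{(p)}\le C_\rho\,p^4\Big(\frac B{nI(r)}\Big)^{1/2}\Big(1+\frac{\sup_Q|e|+\bar e}r\Big).$$

*Proof.* Put $\ell=\lfloor n/(20p^2)\rfloor$. We first choose $\Omega$ and a combination $\psi=\sum w_s\psi_s$ of scales $s\in[r,c_1]$, with $w_s\ge0$ and $\sum w_ss^a=1$. Set
$$k=\sum w_ss^ak_s,\qquad\bar\psi=\sum w_s\bar\psi_s,\qquad G=\sum w_s1_{[-s,s]}.$$
Then $|\psi(u)|\le|D|^{-1}\int G(u-t)\,\tilde N_1(dt)$. Our choice will satisfy (i) and, conditionally on $\Omega$,
$$\|\bar\psi\|^2+r^a\|G\|_{L^1}^2+n^{-1}\mathbb E\|\psi\|^2\le C_\rho\,p^3/I(r).\tag{9}$$
By (8), the first two terms are at most $C(\sum w_ss^{1+a/2})^2$.

*The class $\mathcal P_a$.* Take $\Omega=\mathbb R$ and all scales $s=2^jr\le\max(r,r_n)$, $j\ge0$. Let $s_*$ be the largest. Put $\Sigma=\sum s^{2a-1}$ and $w_s=s^{a-1}/\Sigma$. Lemma 5 gives (i).

We have $\Sigma/s_*^{1+a}\asymp I_n(r)$ and $ns_*^{1+a}\ge1/8$. Since $\Sigma\ge s_*^{2a-1}$,
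$$\Big(\sum w_ss^{1+a/2}\Big)^2\le Cs_*^{3a}/\Sigma^2\le C/I_n(r).$$
For scales $s=2^jr$ and $s'=2^{j'}r$ we have $\min(s,s')=\sqrt{ss'}\,2^{-|j-j'|/2}$. Hence
$$\|G\|^2\le C\sum w_s^2s=C/\Sigma\le Cn/I_n(r).$$
As $\mathbb E\|\psi\|^2\le C_\rho\|G\|^2$, (9) follows.

*The class $\mathcal P_a^{\rm BV}$.* Use $w_s=s^{-a}$ at the single scale
$$s=\max\{r,(C_\rho'p^3\log n/n)^{1/(2a-1)}\},$$
where $C'_\rho$ is large. The function $\nu$ has bounded variation, so $y=\Delta_s\nu$ satisfies $\|y\|_{L^1}\le C_1s$.

Divide $\mathbb R$ into bins $U$ of length $\epsilon s$, with $\epsilon$ a small constant. Let $\bar y$ be the binwise average of $y$, and put $t_0=\epsilon s^{a-1}$. On each of the $O(1/s)$ bins meeting $[-K-1,K+1]$, estimate $\bar y$ by the mean $\hat y$ of $\{\tilde N(U+s)-\tilde N(U)\}/|U|$ over $\ell$ observations.

The summands and their variances are at most $C_\rho/s$. Bernstein's inequality bounds the probability that $|\hat y-\bar y|>t_0$ on any of these bins by
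$$Cs^{-1}\exp(-c_\rho\ell s^{2a-1})\le n^{-p}.$$
Let $\Omega$ be the union of those bins on which $|\hat y|>2t_0$. Replace it by $\varnothing$ if its length exceeds $C_1s/t_0$.

Outside the exceptional event no replacement occurs, and $|\bar y|\le3t_0$ on $J\setminus\Omega$. Therefore $\int_{J\setminus\Omega}\bar y^2\le3C_1\epsilon s^a$. By (6),
$$\|y-\bar y\|^2\le\sup_{|h|\le\epsilon s}\|\Delta_hy\|^2\le C(\epsilon s)^a,\qquad\|y-\bar\phi\Delta_s\lambda_0\|\le C(s+\bar e^{\,a/2}).$$
If $\bar e\le c_1r$, these bounds and (7) give
$$\int_{J\setminus\Omega}(\Delta_s\lambda_0)^2\le C(\epsilon+c_1^{2-a}+c_1^a)s^a.$$
So $\Omega$ is good when $\epsilon$ and $c_1$ are small. If $\bar e>c_1r$, (i) is vacuous. This proves (i).

We always have $|\Omega|\le Cs^{2-a}$, and $\psi$ vanishes unless the atom of $\tilde N_1$ lies in $\Omega\cup(\Omega+s)$. Thus
$$\mathbb E\|\psi\|^2\le C_\rho s^{1-2a}|\Omega|\le C_\rho ns^{2-a}.$$
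The left side of (9) is at most $C_\rho s^{2-a}\le C_\rho p^3/I_n^*(r)$, because $(2-a)/(2a-1)\le1$.

*Estimating $\Pi S$.* Condition on $\Omega$. Let $P_{Q,i}$ be an orthonormal basis of the polynomials on $Q$ for the uniform law on $Q$, and put $A=BP_{Q,i}1_Q$. The coefficient of $P_{Q,i}$ in $\Pi S$ is $\int AS\,d\mu$. Note that $\int A^2d\mu=B$ and $\int|A|\,d\mu\le1$.

Average $\psi$ over $\ell$ fresh pairs to get $\hat\psi$. Average $T(A,\hat\psi)$ over $\ell$ further pairs to get $\hat T$. By Lemma 5, $\mathbb E\hat T=\int AS\,d\mu$.

The measure $\tilde N$ has one atom and a bounded mean density. So, given $\hat\psi$, the variance of $\hat T$ is at most $C_\rho B\|\hat\psi\|^2/\ell$. The conditional mean $\int\hat\psi h_A$ is an average of $\ell$ independent terms, each bounded by $|D|^{-1}\int(G*|h_A|)\,d\tilde N_1$. Young's inequality gives
$$\operatorname{Var}\hat T\le\frac{C_\rho B}\ell\Big(\|\bar\psi\|^2+\frac{\mathbb E\|\psi\|^2}\ell\Big)+\frac{C_\rho}\ell\|G\|_{L^1}^2\|h_A\|^2.$$
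Here $\|h_A\|^2\le C(\sup_Q|e|+\bar e)^a$. By (9), the standard deviation $\sigma$ of $\hat T$ is bounded by the right side of (ii).

Finally, take the median of $b=2\lceil p\rceil+1$ independent copies of $\hat T$. By Chebyshev's inequality, its error exceeds $t\sigma$ with probability at most $(2/t)^b$ for $t\ge2$. Its $L^p$ error is therefore at most $4\sigma$. Use these medians as the coefficients of $\hat S$, with the same observations for all $Q$ and $i$. This gives (ii), and uses at most $(4b+1)\ell\le n/p$ observations. ∎

## 5. The upper bounds

We show that $\sup_x\mathbb E|\hat m(x)-m(x)|\le C\delta_n$ for both classes. The scoring step is only known to contract where the current error is smaller than the scale $r$. To avoid losing a logarithm, we control high moments at early stages and lower the moment order slightly at each step.

### 5.1 The algorithm

Put $\tau=c_0/C_0$ and $\omega=2^{-\beta-1-d/2}$. Choose an integer $M$ with $(1-\tau/2)^M\le\omega$. Choose $\gamma\in(0,1]$ with $(1+\gamma)^{8M}\le2^{\alpha\beta}$. Below we choose $L$ large, then $\rho$ small, then $L'$ large.

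Put $\epsilon_j=(c_1/L)2^{-j\beta}$, and let $j_*$ be the last $j$ with $\epsilon_j\ge L'\delta_n$.

Start from $g=0$ and run stages $j=0,\dots,j_*$. Stage $j$ uses $r=L\epsilon_j$ and the partition of $D$ into $B=2^{jd}$ cubes. In the linear case it uses $B=1$. In both cases $B\le\epsilon_j^{-q}$. Each stage makes $M$ updates
$$g^+=g-C_0^{-1}\Big(\hat S-\int\hat S\,d\mu\Big),$$
each with fresh data.

An update followed by $t$ further updates uses $p=(2/\gamma)(1+\gamma)^t$. The reciprocals of these values sum to at most $1$, so $n$ observations suffice. In stage $j$,
$$p^8\le C2^{\alpha\beta(j_*-j)}\le C\{\epsilon_j/(L'\delta_n)\}^\alpha\le Cn.\tag{10}$$
Thus Proposition 6 applies conditionally on the past. Throughout, $\int e\,d\mu=0$.

### 5.2 Contraction

Let $|v|_Q$ and $|v|_D$ denote root mean squares over $Q$ and $D$. For a random function $v$ put
$$\mathcal N_p(v)=\max_Q\big\||v|_Q\big\|_{(p)}+\frac2\tau\big\||v|_D\big\|_{(p)}.$$
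By Minkowski's inequality, $\mathcal N_p(v)\le(1+2/\tau)\max_Q\||v|_Q\|_{(p)}$.

**Claim.** In stage $j$, if $\mathcal N_{(1+\gamma)p}(e)\le\epsilon_j$, then $e^+=g^+-m_D$ satisfies
$$\mathcal N_p(e^+)\le(1-\tau/2)\,\mathcal N_{(1+\gamma)p}(e)+\tau\omega\epsilon_j/2.\tag{11}$$

*Proof.* Define
$$\mathcal Le(x)=\int\max\{k(x,x'),c_0\}\{e(x)-e(x')\}\,\mu(dx').$$
Since $\Pi g=g$ and $\int S\,d\mu=0$,
$$e^+=\Pi\Big(e-\frac{\mathcal Le}{C_0}\Big)+(\Pi m_D-m_D)-\frac{\Pi(S-\mathcal Le)}{C_0}-\frac{\zeta-\int\zeta\,d\mu}{C_0}.$$

*The first term.* The operator $\mathcal L$ is self-adjoint, with quadratic form $\frac12\iint\max(k,c_0)\{e(x)-e(x')\}^2$. On mean-zero functions its spectrum lies in $[c_0,C_0]$. So $e_1=e-\mathcal Le/C_0$ satisfies $|e_1|_D\le(1-\tau)|e|_D$. Directly from the definition,
$$|e_1(x)|\le(1-\tau)|e(x)|+|e|_D.$$
The projection $\Pi$ increases neither $|\cdot|_Q$ nor $|\cdot|_D$. Hence $\mathcal N_p(\Pi e_1)\le(1-\tau/2)\mathcal N_p(e)$.

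It remains to make each of the other three terms an arbitrarily small multiple of $\epsilon_j$.

*The bias.* We have $\sup_D|\Pi m_D-m_D|\le C(\rho2^{-j})^\beta\le CL\rho^\beta\epsilon_j$, and the bias is zero in the linear case. It is small for small $\rho$. Equivalence of norms on polynomials then gives
$$\max_Q\big\|\sup_Q|e|\big\|_{((1+\gamma)p)}+\|\bar e\|_{((1+\gamma)p)}\le C\epsilon_j.\tag{12}$$

*The remainder.* Let $\mathcal E_Q(x')=\sup_{x\in Q}\mathcal E(x,x')$, and let $\mathcal B$ be the exceptional event in Proposition 6(i). The kernels of $S$ and $\mathcal Le$ differ only on $\mathcal B$ or where $\mathcal E>c_1r$. Therefore
$$\sup_Q|S-\mathcal Le|\le2C_0\int\big\{(c_1r)^{-\gamma}\mathcal E_Q^{1+\gamma}+1_{\mathcal B}\,\mathcal E_Q\big\}\,d\mu.$$
Given the past, $\mathcal B$ has probability at most $n^{-p}$. By (12), the $L^p$ norm of the right side is at most $C(L^{-\gamma}+1/n)\epsilon_j$. This is small for large $L$.

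*The noise.* By (2) and (3),
$$n\epsilon_j^{2+q}I(L\epsilon_j)\ge L^{-2}(\epsilon_j/\delta_n)^\alpha.$$
Combining this with Proposition 6(ii), (10) and (12), we get
$$\big\|\sup_Q|\zeta|\big\|_{(p)}\le C_\rho\,p^4L(\delta_n/\epsilon_j)^{\alpha/2}\epsilon_j\le C_\rho L(L')^{-\alpha/2}\epsilon_j.$$
This is small for large $L'$. ∎

Initially $|e|=|m_D|\le C\rho^{\min(\beta,1)}$, so the hypothesis of the claim holds for small $\rho$. Inequality (11) preserves the hypothesis within a stage. After $M$ updates, the norm is at most
$$2\omega\epsilon_j=2^{-d/2}\epsilon_{j+1}.$$
Refining the partition multiplies the norm by at most $2^{d/2}$, so the induction continues. By the argument for (12), the final output $g_D$ satisfies
$$\sup_{x\in D}\|g_D(x)-m_D(x)\|_{(2)}\le C_\rho\delta_n.$$

### 5.3 Joining the windows

Fix a finite family of cubes of side $\rho$ such that any two points of $\mathcal X$ at sup-distance at most $\rho/2$ share a cube. Run the algorithm on each cube. The runs may use the same data.

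Given $x$, put $i_*=\lceil2/\rho\rceil$ and $x_i=ix/i_*$. Let $D_i$ be the first cube containing $x_{i-1}$ and $x_i$. Define
$$\hat m(x)=\sum_{i=1}^{i_*}\{g_{D_i}(x_i)-g_{D_i}(x_{i-1})\},$$
truncated to $[-1,1]$. The same sum with $m_{D_i}$ in place of $g_{D_i}$ equals $m(x)$. The number of terms is fixed, so
$$\sup_x\mathbb E|\hat m(x)-m(x)|\le C\delta_n.$$
This proves the upper bounds on $R_n$ in Theorems 1(b) and 2. ∎

## 6. Adaptation and the oracle

### 6.1 Proof of Theorem 1(c)

We may assume $a_0\le1$. For $\mathcal P_a$, all constants in Sections 4 and 5 can be chosen uniformly in $a\in[a_0,2]$.

We estimate $a$ from half of the sample. Let $s=n^{-\eta}$, with $\eta>0$ a small constant. Let $D$ be the cube centred at $0$ with side $s^{2/\min(\beta,1)}$. Take $A(x)=\operatorname{sign}(x_1)$ and $g=c_1sA/4$, so that $e=g+O(s^2)$.

Form $\hat T$ as in Proposition 6, using $\psi=\psi_s$, $\Omega=\mathbb R$ and $\ell=\lfloor n/8\rfloor$. By Lemma 5 and symmetry,
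$$\mathbb E\hat T=\frac{s^a}2\iint k_s(x,x')\{A(x)-A(x')\}\{e(x)-e(x')\}\,\mu(dx)\mu(dx')\asymp s^{1+a}.$$
Changing one pair changes $\hat T$ by at most $4|D|^{-4}/\ell$. For small $\eta$, the bounded differences inequality gives $|\hat T-\mathbb E\hat T|\le s^4$ with probability at least $1-2e^{-c\sqrt n}$.

On that event, $\log\hat T/\log s-1$ is within $C/\log n$ of $a$. Subtract $C/\log n$ and truncate to $[a_0,2]$; if $\hat T\le0$, use $a_0$. On the same event, the result $\hat a$ satisfies
$$a-2C/\log n\le\hat a\le a.$$

The bound $\|\Delta_h\lambda\|\le C|h|^{\hat a/2}$ then holds for all $h$. The lower bound in (A3) holds with $\hat a$ and a larger fixed $K$ for $h\in[n^{-1/a_0},1]$. This range contains every scale used by the algorithm.

Run the algorithm on the other half of the sample, with $\hat a$ and the larger $K$. Replacing $(a,n)$ by $(\hat a,n/2)$ changes $I_n$ by a bounded factor on this range. By (3), it changes $\delta_n$ by a bounded factor. The exceptional event contributes only $O(e^{-c\sqrt n})$, because $|\hat m|\le1$. ∎

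### 6.2 The oracle upper bound

This is a standard minimum-contrast argument. Taper as in Section 4.1 and put $\delta=n^{-1/(a+q)}$. Partition $\mathcal X$ into cubes $Q$ of side $\asymp\delta^{1/\beta}$, or take $Q=\mathcal X$ in the linear case. Then $n|Q|\delta^a\asymp1$.

Let $\mathcal G$ be the set of polynomials of degree at most $\lceil\beta\rceil$ that are bounded by $2$ on $Q$ and have coefficients in $\delta\mathbb Z$ in coordinates rescaled to $Q$. Some $g_0\in\mathcal G$ has $\sup_Q|g_0-m|\le C\delta$. Let $\hat g$ minimize over $\mathcal G$ the sample mean of
$$\Gamma(g)=1_Q(X)\Big\{\int\lambda(t-g(X))^2Z(t)\,dt-2\int\lambda(t-g(X))\,N(dt)\Big\}.$$

By (1) and (A1)–(A3), the mean of $\Gamma(g)-\Gamma(m)$ is
$$\int_Qf_X(x)\int\varphi_x(t)\{\lambda(t-g(x))-\lambda(t-m(x))\}^2\,dt\,dx\asymp\int_Q|g-m|^a.$$
This variable is bounded. By the Cauchy–Schwarz inequality, its second moment is at most a constant times its mean.

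Put $u(g)=\sup_Q|g-g_0|/\delta$. By compactness, polynomials $P$ of fixed degree satisfy $\int_Q|P|^a\asymp|Q|\sup_Q|P|^a$. So, once $u(g)$ exceeds a constant, Bernstein's inequality applied to $\Gamma(g)-\Gamma(g_0)$ gives
$$\mathbb P(\hat g=g)\le\exp\{-c\,u(g)^a\}.$$
The number of $g$ with $u(g)\le u$ grows polynomially in $u$. Summing gives $\mathbb E\sup_Q|\hat g-m|\le C\delta$. This completes the proofs of Theorems 1 and 2. ∎

**What remains open.** The results concern rates, not sharp constants. The estimators use $\beta$ and $K$, and the estimator in Theorem 2 also uses $a$. In Theorem 2, a factor of at most $\sqrt{\log n}$ separates the bounds when $q\le a-1$.
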